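\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}

\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\res}{res}

\title[Invariance of plurigenera for foliations]
{A short proof of invariance of plurigenera for foliations on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cascini and Floris on the invariance of
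$h^0(X_t,mK_{\cF_t})$ in a family of foliations with reduced singularities on
surfaces. It uses no classification of foliations of Kodaira dimension one, of
singular fibres, or of the singularities of canonical models.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper gives a simpler proof that the plurigenera of a foliated surface are
stable under deformation.

For projective manifolds, invariance of plurigenera is a theorem of Siu
\cite{siu98,siu02}. For a foliation $\cF$ on a surface, the canonical divisor is
replaced by the cotangent bundle $K_\cF$ of the leaves, whose birational theory
was developed by McQuillan \cite{mcq08}. Brunella \cite{brunella01} proved that
its Kodaira dimension is constant in any family with reduced singularities.
Cascini and Floris then obtained the following result
\cite[Thm.~1.1]{CF}, which is the one we prove.

\begin{teo}\label{t_main}
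Let $(X_t,\cF_t)_{t\in\Delta}$ be a family of foliations with reduced
singularities, all of Kodaira dimension $\kappa$. The function
$p_m(t)=h^0(X_t,mK_{\cF_t})$ is constant on $\Delta$ in each of these cases:
\begin{enumerate}
\item $\kappa=0$ and $m\ge0$;
\item $\kappa=1$ and $m$ is sufficiently large;
\item $\kappa=1$, no $\cF_t$ is induced by an elliptic fibration, and $m\ge1$;
\item $\kappa=2$ and $m$ is sufficiently large.
\end{enumerate}
\end{teo}

Case (2) includes the foliations induced by elliptic fibrations. In (2) and (4),
a single lower bound for $m$ works on the whole disc. The examples in
\cite[\S3.4]{CF} show that some bound is needed.

Most of \cite{CF} is devoted to $\kappa=1$. The foliations are divided into four
types, and it is shown type by type that special fibres of the Iitaka fibration
cannot collide. This involves Kodaira's list of fibres, the canonical bundle
formula, deformations of elliptic surfaces, the structure of isotrivial
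fibrations, and moduli of stable curves and pairs. We replace all of it by one
argument, which uses \emph{negative} multiples of the positive part $P$ of
$K_\cF$. There is a function $\chi_\cF$ on $\mathbb Z$, the sum of a linear and
a periodic function, such that
\[
\chi_\cF(m)=
\begin{cases}
\phantom{-}h^0(X,\fl{mP})&\text{for }m\gg0,\\
-h^1(X,\fl{mP})&\text{for }m\ll0.
\end{cases}
\]
By semicontinuity, its jump at a special fibre is non-negative for $m\gg0$ and
non-positive for $m\ll0$. The linear part does not jump, so the jump is
periodic, and therefore zero.

For $\kappa=2$ we keep the plan of \cite[Prop.~3.7]{CF}: apply
Kawamata--Viehweg vanishing, then restrict to the curves orthogonal to $P$.
We use a different divisor, namely $mK_\cF-\fl{(m-1)N}-\ce N$, where
$N=K_\cF-P$. With this choice, no singular model or second Zariski decomposition
is needed, and a short residue computation replaces McQuillan's classification
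of these curves. Later work in general type includes that of Liu \cite{liu} on
pairs, of Chen \cite{chen} on log canonical models, and of Hacon and Langer
\cite{HL} on relative vanishing. Lu, Wu and Xu \cite{LWX} prove an effective
vanishing theorem for $mP$ when $mP$ is integral; Proposition~\ref{p_van} has no
such condition on $m$.

The results on foliations that we quote predate \cite{CF} and are quoted there
as well. They are two index formulas, and Theorems~\ref{t_mcq} and~\ref{t_bru}
on the Zariski decomposition. Known ideas behind our lemmas are credited where
they occur.

Together with Brunella's theorem on the Kodaira dimension, Theorem~\ref{t_main}
gives:

\begin{cor}
For every family of foliations with reduced singularities there is an integer
$m_0$ such that $p_m$ is constant on $\Delta$ for all $m\ge m_0$.
\end{cor}

\section{Preliminary results}

The ground field is $\mathbb C$, the letter $X$ denotes a smooth projective
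surface, and curves are reduced and compact. Our references are \cite{bhpv} for
surfaces and \cite{brunella00} for foliations.

A \emph{foliation} $\cF$ on $X$ is a saturated invertible subsheaf
$\cO_X(-K_\cF)\subseteq T_X$. It is annihilated by the conormal bundle
$N_\cF^*\cong\cO_X(K_X-K_\cF)$, which is locally generated by a holomorphic
$1$-form $\omega$ with isolated zeroes. A singular point is \emph{reduced} if
the linear part of a generating vector field has eigenvalues $\lambda_1\neq0$
and $\lambda_2$ with $\lambda_2/\lambda_1\notin\mathbb Q_{>0}$.
\emph{All foliations on surfaces below have reduced singularities.} In
particular, invariant curves have at worst nodes.

We need two index formulas for an irreducible curve $C\subseteq X$. If $C$ is
not invariant, then \cite[Chapt.~2, Prop.~2]{brunella00} gives
\begin{equation}\label{e_tang}
(K_\cF+C)\cdot C\ge0.
\end{equation}
Suppose that $C$ is invariant and has $\nu$ nodes. Near a branch $\{y=0\}$ of
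$C$, write $\omega=ya\,dx+b\,dy$. The \emph{index} of the branch at the origin
is the residue of $-a(x,0)\,dx/b(x,0)$; it is zero where $\cF$ is regular. The
Camacho--Sad formula \cite{CS}, \cite[Chapt.~3, Thm.~2]{brunella00} reads
\begin{equation}\label{e_cs}
C^2-2\nu=\text{the sum of the indices of all the branches of }C.
\end{equation}

The next lemma is essentially known. It is a form of Camacho's separatrix
theorem \cite{camacho} and of McQuillan's non-torsion theorem
\cite[Thm.~IV.2.2]{mcq08}; for the approach through logarithmic residues,
compare \cite{santos}.

\begin{lem}\label{l_res}
Let $\Gamma\neq0$ be an invariant curve and let $A=K_\cF-K_X-\Gamma$.
\begin{enumerate}
\item $A\cdot C\ge0$ for every irreducible component $C$ of $\Gamma$.
\item If the intersection matrix of $\Gamma$ is negative definite, then
$\cO_\Gamma(A)$ is not torsion.
\end{enumerate}
\end{lem}

\begin{proof}
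The bundle $\cO_X(-A)=N_\cF^*(\Gamma)$ is generated by $\omega/h$, where $h$ is
a local equation of $\Gamma$. By invariance, this form is logarithmic:
\[
\frac{\omega}{y}=a\,dx+b\,\frac{dy}y\ \text{ at a smooth point},\qquad
\frac{\omega}{xy}=\alpha\,\frac{dx}x+\beta\,\frac{dy}y\ \text{ at a node}.
\]
Taking residues along $C$ therefore defines a section $\res_C$ of the pull-back
of $\cO_X(A)$ to the normalization of $C$. It vanishes at a smooth point of
$\Gamma$ exactly when $\cF$ is singular there. Hence $\res_C\ne0$, which proves
(1).

Suppose that $\cO_\Gamma(kA)$ has a nowhere vanishing section $s$ for some
$k>0$. Then $\res_C^k/s$ is a non-zero constant; write its modulus as $c_C^k$
with $c_C>0$. In particular, $\cF$ is regular at the smooth points of $\Gamma$.
At a node with $\{y=0\}\subseteq C$ and $\{x=0\}\subseteq C'$, the branch
$\{y=0\}$ has index $-\alpha(0)/\beta(0)$, of modulus $c_{C'}/c_C$. This modulus
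is $1$ for the $2\nu$ branches at the nodes of $C$ itself, so \eqref{e_cs} gives
\[
C^2\ge-\sum_{C'\ne C}\frac{c_{C'}}{c_C}\,C'\cdot C.
\]
Thus $G=\sum c_CC$ satisfies $G\cdot C\ge0$ for every $C$. Then $G^2\ge0$, and
$\Gamma$ is not negative definite.
\end{proof}

\begin{defi}[{\cite[Def.~1]{brunella01}}]
A \emph{family of foliations with reduced singularities} consists of a proper
holomorphic submersion $\pi\colon\cX\to\Delta$ onto the disc, whose fibres $X_t$
are projective surfaces, and of a foliation by curves $\cF$ on $\cX$ tangent to
the fibres. The singular set of $\cF$ is required to have pure codimension two
and to meet each fibre in a finite set, and each $\cF_t=\cF|_{X_t}$ to have
reduced singularities.
\end{defi}

The line bundle $K_\cF$ on $\cX$ then restricts to $K_{\cF_t}$ on every fibre.
By Ehresmann's theorem, $\pi$ is differentiably trivial.

Let $\cL$ be a line bundle on $\cX$. By Grauert's theorems \cite[Chapt.~10]{GR},
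$h^i(X_t,\cL)$ equals its minimum outside a closed discrete subset of $\Delta$.
Moreover, $\pi_*\cL$ is locally free of rank $\min_t h^0(X_t,\cL)$, and its
fibre at any $s\in\Delta$ injects into $H^0(X_s,\cL)$. We call $t$ \emph{very
general} if it avoids these discrete sets for the countably many line bundles
under consideration.

\subsection{Minimal models and Zariski decomposition}

Assume $\kappa(\cF):=\kappa(K_\cF)\ge0$. We write $K_\cF=P+N$ for the Zariski
decomposition, and $r$ for the least positive integer such that $rN$ is
integral. Recall that, for $m\ge0$ and any integral divisor $L$,
\begin{equation}\label{e_zar}
h^0(X,L)=h^0(X,mK_\cF)\qquad\text{if }\ \fl{mP}\le L\le mK_\cF.
\end{equation}

A $(-1)$-curve $E$ is \emph{$\cF$-exceptional} if its contraction
$\varepsilon\colon X\to X'$ yields a foliation $\cF'$ with reduced
singularities. In that case $K_\cF=\varepsilon^*K_{\cF'}+aE$ with $a\in\{0,1\}$
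\cite[Chapt.~5]{brunella00}, so $P=\varepsilon^*P'$. The contraction therefore
preserves the plurigenera and the numbers $r$, $P^2$ and $P\cdot K_X$. The
foliation is \emph{relatively minimal} if it has no exceptional curve.

\begin{teo}[McQuillan]\label{t_mcq}
Let $\cF$ be relatively minimal, with $\kappa(\cF)\ge0$.
\begin{enumerate}
\item We have $\fl N=0$. Each connected component of $\Supp N$ is a chain
$E_1+\dots+E_k$ of smooth invariant rational curves with $E_i^2\le-2$, such that
$K_\cF\cdot E_1=-1$ and $K_\cF\cdot E_i=0$ for $i>1$.
\item If $\kappa(\cF)=0$, then $P\equiv0$.
\end{enumerate}
\end{teo}

See \cite[Thm.~2, Prop.~III.1.2 and Lemma~IV.3.1]{mcq08} or
\cite[Chapts.~8 and~9]{brunella00}. The next statement is
\cite[Lemme~2, Props.~1 and~2]{brunella01}, in the form in which it is quoted in
\cite[\S2.1]{CF}.

\begin{teo}[Brunella]\label{t_bru}
Let $(X_t,\cF_t)_{t\in\Delta}$ be a family of non-negative Kodaira dimension,
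and let $s\in\Delta$. Over a small enough disc around $s$ the following hold.
\begin{enumerate}
\item A given $\cF_s$-exceptional curve extends to a smooth surface that cuts
each $X_t$ transversally in an $\cF_t$-exceptional curve.
\item If $\cF_s$ is relatively minimal, there is an effective
$\mathbb Q$-divisor $\cN$ on $\cX$ with $\cN|_{X_t}=N_t$ for all $t$, whose
components cut each $X_t$ transversally in distinct rational curves.
\end{enumerate}
\end{teo}

The surface in (1) can be blown down to a section of a new smooth family
\cite{FN}. The foliation extends across this section, which has codimension two.
It still has finitely many singular points on each fibre, and these are reduced
because the contracted curves were exceptional. Each contraction lowers
$b_2(X_s)$, so after finitely many of them we are in situation (2). We call the
result a \emph{minimal model of the family at $s$}. It has the same plurigenera
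as the original family. On it, rounding multiples of $\cN$ commutes with
restriction to fibres, so the line bundles
$\cP_m=\cO_\cX(mK_\cF-\ce{m\cN})$ satisfy
\begin{equation}\label{e_Pm}
\cP_m|_{X_t}\cong\cO_{X_t}(\fl{mP_t})\qquad
\text{for all $t$ and all $m\in\mathbb Z$}.
\end{equation}
Minimal models also show that $r_t$, $P_t^2$ and $P_t\cdot K_{X_t}$ are locally
constant in $t$. They are therefore constant in the original family.

\subsection{Foliations and fibrations}

Here $\cF$ is a foliation on $X$ with $\kappa(\cF)=1$. The first lemma is
standard; compare \cite[Chapt.~9]{brunella00}.

\begin{lem}\label{l_fib}
There are a morphism $f\colon X\to C$ with connected fibres onto a smooth curve
and a $\mathbb Q$-divisor $\delta$ of positive degree on $C$ such that
$P=f^*\delta$, for a suitable choice of the divisor $K_\cF$. If $\cF$ is not
induced by an elliptic fibration, we may take $\delta\ge K_C$.
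\end{lem}

\begin{proof}
As $P$ is nef and not big, $P^2=0$. Let $H\ne0$ be the moving part of some
$|kP|$. Then $0\le H^2\le kP\cdot H\le k^2P^2=0$. So $|H|$ is free, and Stein
factorization gives a fibration $f$ whose general fibre $F$ has $P\cdot F=0$. By
the Hodge index theorem, $P\equiv dF$ with $d>0$. From $P\cdot N=0$ it follows
that $N$ is vertical and that $K_\cF\cdot F=0$.

If $\cF$ is tangent to the fibres, then $\cO_F(K_\cF)\cong\omega_F$. This bundle
has degree zero, so $f$ is elliptic and the bundle is trivial. Hence
$f_*\cO_X(K_\cF)\ne0$, and we may choose $K_\cF$ vertical. If $\cF$ is not
tangent to the fibres, the map $f^*\omega_C\to\Omega^1_X\to\cO_X(K_\cF)$ is
non-zero. We may then choose $K_\cF=f^*K_C+T$ with $T\ge0$, and $T$ is vertical
since $T\cdot F=0$.

In both cases $P$ is vertical with $P^2=0$, so $P=f^*\delta$ by Zariski's lemma.
In the second case $f^*(\delta-K_C)=T-N$. Since $\Supp N$ is negative definite,
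it contains no whole fibre, and so $\delta\ge K_C$.
\end{proof}

A rational function with no horizontal poles comes from $C$, and a
$\mathbb Q$-divisor on $C$ is effective exactly when its pull-back is. Hence
\begin{equation}\label{e_push}
f_*\cO_X(\fl{mP})=\cO_C(\fl{m\delta})\qquad\text{for all }m\in\mathbb Z.
\end{equation}
For $m\in\mathbb Z$, set
\[
\chi_\cF(m)=\chi(C,\fl{m\delta})=\deg\fl{m\delta}+1-g(C).
\]
This is the sum of $m\deg\delta$ and a periodic function of $m$.

\begin{lem}\label{l_sign}
We have $h^0(X,\fl{mP})=\chi_\cF(m)$ for $m\gg0$, and
$h^1(X,\fl{mP})=-\chi_\cF(m)$ for $m\ll0$.
\end{lem}

\begin{proof}
The first equality follows from \eqref{e_push}. By the Leray spectral sequence,
so does the second, once we know that $R^1f_*\cO_X(\fl{mP})$ has no non-zero
section for $m\ll0$. For this we use the usual covering trick
(cf.~\cite[\S3]{EV}).

Let $S\subseteq C$ be a finite set containing $\Supp\delta$ and the critical
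values of $f$, and let $\varphi$ be a rational function with a simple zero at
each point of $S$. Let $n$ be a common multiple of the denominators of $\delta$
and of the multiplicities of all components of fibres. Let $\tau\colon C'\to C$
be the cyclic cover obtained by adjoining $z=\varphi^{1/n}$. Then
$\delta'=\tau^*\delta$ is integral. Let $X'$ be the normalization of
$X\times_CC'$, with projections $\mu\colon X'\to X$ and $f'\colon X'\to C'$.

The fibres of $f'$ are connected, and we claim that they are reduced. Only those
over $S$ need checking. Over a general point of a component of multiplicity $l$,
the fibre product is $\{z^n=x^l\}$. This is a union of smooth branches
$x=\zeta z^{n/l}$ with $\zeta^l=1$, and $z$ is a coordinate on each of them. So
the fibres are generically reduced. Being Cartier divisors on a normal surface,
they are reduced.

Thus all fibres of the flat morphism $f'$ have $h^0(\cO)=1$, and hence the same
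$h^1(\cO)$. It follows that $V=R^1f'_*\cO_{X'}$ is locally free. Now
$\cO_X(\fl{mP})$ is the Galois invariant part of $\mu_*\cO_{X'}(m\mu^*P)$, and
$\mu^*P=f'^*\delta'$. So $R^1f_*\cO_X(\fl{mP})$ is a direct summand of
$\tau_*(V(m\delta'))$, which has no non-zero section for $m\ll0$.
\end{proof}

In particular, $\chi_\cF$ is determined by the plurigenera of $\cF$, because a
linear plus periodic function is determined by its values for $m\gg0$.

\section{Proof of the main results}

We fix a family $(X_t,\cF_t)_{t\in\Delta}$ as in Theorem~\ref{t_main} and take
the three values of $\kappa$ in turn.

\subsection{Kodaira dimension 0}
This case is already short in \cite[Prop.~3.1]{CF}, and we follow the same idea.

\begin{prop}\label{p_kod0}
If $\kappa=0$, then $p_m$ is constant for every $m\ge0$.
\end{prop}

\begin{proof}
Let $m\ge1$. As $p_m\le1$ is upper semicontinuous, it suffices to show that
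$p_m(s)=1$ implies $p_m=1$ near $s$. Pass to a minimal model at $s$. The divisor
$\fl{mP_s}$ has a section, while $mP_s\equiv0$ by Theorem~\ref{t_mcq}. Hence
$mP_s$ is integral and linearly trivial. In other words, $m\cN$ is integral and
$\cP_m|_{X_s}$ is trivial.

Choose $k>0$ with $p_{km}(t)=1$ at a very general $t$. Near $X_s$, the bundle
$\cP_m^{\otimes k}=\cP_{km}$ then has a section $\sigma$ with
$\sigma|_{X_s}\neq0$. This section has no zero on $X_s$, hence none on $\cX$
after shrinking the disc. Its $k$-th roots in $\cP_m$ form an unramified cover
of $\cX$, which is trivial over $X_s$. Since $X_s\subseteq\cX$ is a homotopy
equivalence, the cover is trivial. So $\cP_m$ is trivial, and $p_m=1$ near $s$.
\end{proof}

\subsection{Kodaira dimension 1}
Let $f_t\colon X_t\to C_t$ and $\delta_t$ be given by Lemma~\ref{l_fib}. They
are chosen separately for each $t$; we never need them to form a family.

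\begin{prop}\label{p_chi}
If $\kappa=1$, the function $\chi_{\cF_t}$ is independent of $t$.
\end{prop}

\begin{proof}
All very general fibres have the same plurigenera, hence the same function
$\chi_{\cF_t}$. It is therefore enough to compare an arbitrary $s\in\Delta$ with
one very general $t$ close to $s$. We may do so on a minimal model at $s$.

\smallskip\noindent
\textbf{Step 1.} \emph{We have $\deg\delta_t=\deg\delta_s$ for $t$ close to
$s$.}

Choose $k>0$ such that $p_k\ge2$ at a very general point. Near $X_s$ there are
then two sections $\sigma_1,\sigma_2$ of $kK_\cF$ whose restrictions to $X_s$
are linearly independent. Put $u=\sigma_1/\sigma_2$. By \eqref{e_zar} and
\eqref{e_push}, $u|_{X_s}$ is the pull-back of a non-constant rational function
on $C_s$. So, along a general fibre $F_s$ of $f_s$, the map $(u,\pi)$ is a
holomorphic submersion, and $F_s$ is a compact connected component of one of its
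fibres. Hence $(u,\pi)$ makes a neighbourhood of $F_s$ in $\cX$ a smooth family
of compact connected curves over a bidisc.

These curves are homologous to $F_s$, so $K_\cF-\cN$ has degree zero on them.
Those lying in $X_t$ are therefore contracted by $f_t$. For $t$ close to $s$
they fill a non-empty open subset of $X_t$, so one of them is a smooth fibre
$F_t$ of $f_t$. Under the identification
$H^2(X_t,\mathbb Q)=H^2(X_s,\mathbb Q)$ we obtain $[F_t]=[F_s]\ne0$ and
\[
(\deg\delta_t)[F_t]=c_1(P_t)=c_1(P_s)=(\deg\delta_s)[F_s].
\]

\smallskip\noindent
\textbf{Step 2.} \emph{We have $\chi_{\cF_t}=\chi_{\cF_s}$ if $t$ is also very
general.}

By \eqref{e_Pm} and semicontinuity,
\[
h^i(X_s,\fl{mP_s})\ge h^i(X_t,\fl{mP_t})\qquad
\text{for all $i$ and all $m\in\mathbb Z$}.
\]
By Lemma~\ref{l_sign}, the difference $\chi_{\cF_s}(m)-\chi_{\cF_t}(m)$ is thus
non-negative for $m\gg0$ (take $i=0$) and non-positive for $m\ll0$ (take $i=1$).
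By Step~1 it is periodic in $m$. Hence it vanishes identically.
\end{proof}

\begin{oss}
To see how this excludes collisions of special fibres, suppose that
$\delta_t=\frac12p+\frac12q$ degenerated to $\delta_s=p$, on curves of the same
genus. The difference in Step~2 would be $1$ for all odd $m$. Semicontinuity of
$h^0$ allows this, but semicontinuity of $h^1$ forbids it.
\end{oss}

\begin{prop}\label{p_kod1}
If $\kappa=1$, then $p_m$ is constant for all sufficiently large $m$. If
moreover no $\cF_t$ is induced by an elliptic fibration, then $p_m$ is constant
for every $m\ge1$.
\end{prop}

\begin{proof}
By Proposition~\ref{p_chi}, the integers
\[
g=g(C_t)=1-\chi_{\cF_t}(0)\qquad\text{and}\qquad
e_m=\deg\fl{m\delta_t}=\chi_{\cF_t}(m)-\chi_{\cF_t}(0)
\]
are independent of $t$. For $m\ge1$, \eqref{e_zar} and \eqref{e_push} give
$p_m(t)=h^0(C_t,\fl{m\delta_t})$. This equals $e_m+1-g$ whenever $e_m>2g-2$,
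which holds for all large $m$.

It remains to treat $e_m\le2g-2$ when $\delta_t\ge K_{C_t}$ for all $t$. If
$g=0$, then $e_m<0$ and $p_m(t)=0$. If $g\ge1$, we may take $K_{C_t}$ effective,
and then $\fl{m\delta_t}\ge mK_{C_t}\ge K_{C_t}$. Comparing degrees gives
$\fl{m\delta_t}=K_{C_t}$, so $p_m(t)=g$.
\end{proof}

\subsection{Foliations of general type}
For a foliation of general type on $X$, set
\[
w=\frac{2(P\cdot K_X)^2}{P^2}+4b_2(X)-K_X^2
\qquad\text{and}\qquad m_0=1+5r^2w.
\]
We first prove a vanishing theorem on a single surface, assuming $\cF$
relatively minimal. By the Hodge index theorem, the irreducible curves
orthogonal to $P$ have negative definite intersection matrix, so there are at
most $b_2(X)$ of them. Let $D$ be their sum, and write
\[
D=\ce N+Z,\qquad A=K_\cF-K_X-D.
\]
By Theorem~\ref{t_mcq}, $Z$ is the sum of the components of $D$ that are not in
$\Supp N$.

The following fact is known (\cite{mcq08}, \cite[Prop.~2.15]{CF}); here is a
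direct proof.

\begin{lem}\label{l_inv}
The curve $D$ is invariant.
\end{lem}

\begin{proof}
Suppose that a component $C$ is not invariant, so that $C\subseteq Z$. Let $G$
be the $\mathbb Q$-divisor supported on $\Supp N$ such that $C+G$ is orthogonal
to every component of $N$. By negative definiteness, $G$ is effective and is
zero on the chains disjoint from $C$.

On a chain $E_1+\dots+E_k$ that meets $C$, let $c_i$ be the coefficients of $G$,
put $c_0=0$, and let $E_j$ be the first curve meeting $C$. For $1\le i<j$, the
equation $G\cdot E_i=0$ gives $c_{i+1}-c_i\ge c_i-c_{i-1}$. Hence $c_j\ge c_1$.
Summing over the chains, we find $C\cdot G\ge-K_\cF\cdot G$. Also
$K_\cF\cdot(C+G)=0$, since $C+G$ is orthogonal to both $P$ and $N$. By
\eqref{e_tang},
\[
(C+G)^2=C^2+C\cdot G\ge C^2+K_\cF\cdot C\ge0,
\]
which contradicts the negative definiteness of $D$.
\end{proof}

The explicit bound in the next lemma serves only to obtain one threshold on the
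whole disc.

\begin{lem}\label{l_nef}
If $m>m_0$, then $A+(m-1)P$ is nef and big.
\end{lem}

\begin{proof}
Put $B=D-N$ and $W=K_X+B$, so that $A+(m-1)P=mP-W$. As $P$ is nef and big, it
suffices to show that $W\cdot C\le m_0P\cdot C$ for every irreducible curve $C$.
For $C\subseteq D$ this is Lemma~\ref{l_res}(1).

By the Hodge index theorem, $\|x\|^2=2(P\cdot x)^2/P^2-x^2$ defines a norm on
numerical classes, and $|x\cdot y|\le\|x\|\,\|y\|$. The coefficients of $B$ lie
in $(0,1]$, so each component $E$ of $D$ satisfies $B\cdot E\ge E^2\ge2E^2$.
Hence $(2K_X+B)\cdot E\ge-4$ by adjunction. It follows that
$W^2\ge K_X^2-4b_2(X)$, that is, $\|W\|^2\le w$. In particular $m_0\ge1$.

Now let $C\not\subseteq D$, and set $q=P\cdot C\ge1/r$ and
$\lambda=W\cdot C/q$. We may assume $\lambda\ge1$. Adjunction gives
$-C^2\le2+K_X\cdot C\le2+\lambda q$. Since $P^2\ge1/r^2$, we get
\[
\lambda^2\le w\,\frac{\|C\|^2}{q^2}
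\le w\Bigl(\frac2{P^2}+\frac2{q^2}+\frac\lambda q\Bigr)\le5r^2w\lambda .
\]
Thus $\lambda\le m_0$.
\end{proof}

\begin{prop}\label{p_van}
Let $\cF$ be relatively minimal of general type, let $m>m_0$, and set
\[
L=mK_\cF-\fl{(m-1)N}-\ce N.
\]
Then $H^i(X,L)=0$ for $i>0$, and $h^0(X,mK_\cF)=\chi(X,L)$.
\end{prop}

\begin{proof}
If $0<a<1$, then $\fl{(m-1)a}+1\le\ce{ma}$. Hence $\fl{mP}\le L\le mK_\cF$, and
by \eqref{e_zar} the second assertion follows from the first.

Let $M=A+\ce{(m-1)P}$, so that $L=K_X+Z+M$. By Lemma~\ref{l_nef}, $M$ is the
round-up of a nef and big $\mathbb Q$-divisor whose fractional part has simple
normal crossing support. The Kawamata--Viehweg theorem \cite[Thm.~2.64]{KM}
therefore gives $H^i(X,K_X+M)=0$ for $i>0$. In view of the sequence
\[
0\to\cO_X(K_X+M)\to\cO_X(L)\to\omega_Z(M)\to0
\]
and of Serre duality on $Z$, it remains to prove that $H^0(Z,-M)=0$.

We use twice that a line bundle on a connected curve is trivial if it has a
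non-zero section and non-positive degree on every component. For a component $C$
of $Z$ we have
\[
M\cdot C=A\cdot C+\{(m-1)N\}\cdot C,
\]
where braces denote the fractional part, and both terms are non-negative. So if
$H^0(Z,-M)\ne0$, there is a connected component $Y$ of $Z$ such that $\cO_Y(M)$
is trivial and $A\cdot C=0$ for all $C\subseteq Y$. Let $\Gamma$ be the
connected component of $D$ containing $Y$. We show that $\cO_\Gamma(A)$ is
torsion, which contradicts Lemma~\ref{l_res}(2).

Suppose first that $h^1(\cO_Y)>0$. Then $\omega_Y=\cO_Y(K_\cF-A-\ce N)$ has a
non-zero section, and its degree on a component $C$ is
$-(\ce N-N)\cdot C\le0$. Hence $\omega_Y$ is trivial and $Y$ is disjoint from
$\Supp N$. So $\Gamma=Y$ and $\cO_Y(K_\cF)\cong\cO_Y(A)$. It follows that
$\cO_\Gamma(mA)\cong\cO_Y(M)$ is trivial.

Suppose next that $h^1(\cO_Y)=0$. For a connected component $E$ of $\ce N$,
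Lemma~\ref{l_res}(1) and Theorem~\ref{t_mcq} give
\[
0\le A\cdot E=K_\cF\cdot E-(K_X+E)\cdot E-Z\cdot E=1-Z\cdot E.
\]
If $E$ meets $Y$, then $Z\cdot E=1$ and $A\cdot E=0$, so $A$ has degree zero on
each component of $E$. Thus $\Gamma$ is obtained from $Y$ by attaching chains of
rational curves, each transversally at one point. Therefore
$h^1(\cO_\Gamma)=0$, and $\cO_\Gamma(A)$, which has degree zero on every
component, is trivial.
\end{proof}

\begin{prop}\label{p_kod2}
If $\kappa=2$, the number $m_0$ is the same for all $(X_t,\cF_t)$, and $p_m$ is
constant for every $m>m_0$.
\end{prop}

\begin{proof}
We saw after \eqref{e_Pm} that $r_t$, $P_t^2$ and $P_t\cdot K_{X_t}$ are
constant. So are $b_2(X_t)$ and $K_{X_t}^2$, and hence $m_0$.

Fix $m>m_0$ and $s\in\Delta$, and pass to a minimal model at $s$. This can only
decrease $m_0$. Let
\[
\cL=\cO_\cX(mK_\cF-\fl{(m-1)\cN}-\ce\cN).
\]
By Proposition~\ref{p_van}, $\cL$ has no higher cohomology on $X_s$, and hence
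none on nearby fibres. For $t$ close to $s$ we obtain
\[
p_m(s)=\chi(X_s,\cL)=\chi(X_t,\cL)=h^0(X_t,\cL)\le p_m(t)\le p_m(s).
\]
So $p_m$ is locally constant on $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_main}]
Case (1) is Proposition~\ref{p_kod0}, cases (2) and (3) are
Proposition~\ref{p_kod1}, and case (4) is Proposition~\ref{p_kod2}.
\end{proof}

\end{document}
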